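\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\let\epsilon\varepsilon
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Independence of Heegner Points]{Linear Independence of Heegner Points on Modular Curves of Large Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
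\subjclass[2020]{Primary: 11G18; Secondary: 11G15, 11G50, 14G40}

\begin{abstract}
Given a large squarefree integer $N$ with least prime factor $q$, we prove that any $N^{1/2-\epsilon}/q$ distinct Heegner points of fundamental discriminant on $X_0(N)$ are linearly independent in $J_0(N)$. Unlike the independence theorems of Buium--Poonen, Pila--Tsimerman and Fu--Zhao, ours has no exceptional set: the discriminants are arbitrary, and the points may be isogenous or conjugate. For points of height at most $H$ we can take as many as $cN/(q(H+\log N))$ points, with $c$ an absolute effective constant. For almost all squarefree $N$ this is optimal up to a factor $N^{o(1)}$. As an application, a subgroup of $J_0(N)$ of rank $r$ contains at most $r$ Heegner points of fundamental discriminant, for $r$ up to a power of $N$. The proofs use the arithmetic Hodge index theorem in place of point-counting.
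\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $N>1$ be a squarefree integer and let $q$ be its least prime factor. A non-cuspidal point of $X_0(N)$ is a pair $x=(E,C)$, where $E$ is an elliptic curve and $C\subset E$ is cyclic of order $N$. We map $X_0(N)$ to its Jacobian $J_0(N)$ by $x\mapsto (x)-(\infty)$.

Much is known about linear relations among the images of special points in a fixed commutative group. Rosen and Silverman \cite{RS} and K\"uhne \cite{Kuh} studied Heegner points with different CM fields. Buium and Poonen \cite{BP} showed that a subgroup of finite rank of an elliptic curve contains only finitely many images of CM points. Pila and Tsimerman \cite{PT} proved that $n$ CM points have independent images if their discriminants, and the degrees of all isogenies between them, exceed an ineffective constant depending on $n$ and on the correspondence. Fu and Zhao \cite{FZ} treat arbitrary Shimura varieties. These theorems leave out an exceptional set, and they give no control of it as $n$ or the correspondence varies. We ask how long the shortest relation is when nothing is left out, and we show that for $X_0(N)\to J_0(N)$ its length grows like a power of the level.

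\begin{defn}
We use the following terms.
\begin{itemize}
\item A point $x=(E,C)$ is \emph{special} if $E$ has complex multiplication. The \emph{order}, \emph{field} and \emph{discriminant} of $x$ are those of $\End(E)$.
\item A special point is a \emph{Heegner point} if $\End(E)\cong\End(E/C)$.
\item The \emph{height} $h(x)\ge1$ of a special point is $12$ times the stable Faltings height of $E$, up to an additive constant. It is defined in \eqref{eq:h}.
\item Points of $X_0(N)$ are \emph{independent} if their images in $J_0(N)$ are linearly independent over $\Z$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there exists $N_0$ with the following property. Let $N\ge N_0$ be squarefree, and let $x_1,\dots,x_n$ be distinct Heegner points on $X_0(N)$ such that any two with the same field have the same order. If
\[ n\le N^{1/2-\epsilon}/q, \]
then $x_1,\dots,x_n$ are independent.
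\end{thm}

The condition on the orders holds whenever the discriminants are fundamental. No other restriction is placed on the discriminants, and none on isogenies between the points. The constant $N_0$ is ineffective only through Siegel's theorem.

If the heights are not too large, we can take many more points, of arbitrary orders. Let $\langle\,,\rangle$ be the N\'eron--Tate pairing on $J_0(N)(\overline\Q)\otimes\R$.

\begin{thm}\label{thm:small}
There is an absolute effective constant $c>0$ with the following property. Let $N>1$ be squarefree, and let $x_1,\dots,x_n$ be distinct Heegner points on $X_0(N)$ of height at most $H$. If
\[ n(H+\log N)\le cN/q, \]
then for all real $a_1,\dots,a_n$ the point $S=\sum a_i((x_i)-(\infty))$ satisfies
\[ \langle S,S\rangle\ge\frac{\log q}{24}\sum_{i=1}^n a_i^2 .\]
In particular, $x_1,\dots,x_n$ are independent.
\end{thm}

There are always $N^{1+o(1)}$ dependent Heegner points of height $N^{o(1)}$ (Proposition \ref{prop:sharp}). So the range of $n$ in Theorem \ref{thm:small} is optimal up to $N^{o(1)}$ as soon as $q=N^{o(1)}$. This includes all even, and almost all, squarefree levels.

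Theorem \ref{thm:main} gives a form of the theorem of Buium and Poonen with the best possible bound.

\begin{cor}\label{cor:rank}
Let $N\ge N_0(\epsilon)$ be squarefree and let $\Gamma\subset J_0(N)(\C)$ be a subgroup of rank $r$, where $r+1\le N^{1/2-\epsilon}/q$. Then at most $r$ Heegner points of fundamental discriminant have their image in the division group of $\Gamma$.
\end{cor}

\begin{proof}
Any $r+1$ such points would be dependent.
\end{proof}

Theorem \ref{thm:small} applies to entire Galois orbits, and so to $L$-functions.

\begin{cor}\label{cor:orbits}
Let $\epsilon>0$, and let $N$ be squarefree, composite and large in terms of $\epsilon$.
\begin{itemize}
\item[(a)] The set of all Heegner points of discriminant $|D|\le (N/q)^{2/3-\epsilon}$ is independent.
\item[(b)] For each $D$ with $|D|\le (N/q)^{2-\epsilon}$, the set of all Heegner points of discriminant $D$ is independent.
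\item[(c)] Let $D$ be as in (b), odd and fundamental, and suppose that every prime factor of $N$ splits in $K=\Q(\sqrt D)$. For every class group character $\chi$ of $K$ there is a newform $f$ of weight $2$ and level dividing $N$ with $L'(f,\chi,1)\ne0$.
\end{itemize}
\end{cor}

The results have limits. They concern relations over $\Z$ in the whole Jacobian, so they do not contain the theorems of \cite{PT,FZ}, and they do not settle the Zilber--Pink conjecture behind those theorems. They are empty for prime $N$. We do not know whether the exponent $1/2$ in Theorem \ref{thm:main} can be raised to $1$.

The idea of the proof is as follows. Up to a small error, $\langle x,y\rangle$ is minus a sum of local terms measuring how close $x$ is to $y$, and for $x\neq y$ these terms are non-negative. This is the mechanism of Mumford's gap principle \cite{Mum}. For Heegner points, the local terms were computed by Gross, Kohnen and Zagier \cite{GZ,GKZ}. We bound them without computing them. Points that are close on $X_0(N)$ are close on $X_0(N/q)$, where positivity of the height limits their total proximity. Since the covering is inseparable along one component modulo $q$, this limit falls short of what a relation on $X_0(N)$ requires. For points of very large height we need a larger saving, and we get it from the fixed points of an Atkin--Lehner involution. At infinite places we truncate Green's functions with the heat kernel, as in Elkies' lower bound \cite[Chap.~VI]{Lang}.

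\subsection{Organization of the paper}
Section 2 defines the local terms and relates them to the N\'eron--Tate pairing. Section 3 contains the arithmetic estimates for Galois orbits. We prove Theorem \ref{thm:small} and then Theorem \ref{thm:main} in Section 4. Corollary \ref{cor:orbits} and the optimality statement are proved in Section 5.

\section{Modular curves and the height pairing}

In this section $N\ge1$ is squarefree and implied constants are absolute and effective. We write $X=X_0(N)$, $\Gamma=\Gamma_0(N)/\{\pm1\}$, $w=w_N$ and
\[ \psi=\psi(N)=\prod_{p\mid N}(p+1)=N^{1+o(1)}. \]
A superscript indicates a level other than $N$.

\subsection{Special points}
We work over a number field $L$ over which the points at hand are defined. For a place $v$ of $L$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[L_v:\Q_v]/[L:\Q]$. Let $\Delta$ be the normalized cusp form of weight $12$, and put
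\[ \phi(\tau)=-\log\bigl((\operatorname{Im}\tau)^6|\Delta(\tau)|\bigr). \]
We have $\phi\ge1$, and $\phi(\tau)\gg\operatorname{Im}\tau$ on the usual fundamental domain. If $\tau_v\in\HH$ represents the special point $x$ at $v$, we set
\begin{equation}\label{eq:h}
h(x)=\sum_{v\mid\infty}n_v\,\phi(\tau_v).
\end{equation}
This depends only on the order of $x$. An isogeny of degree $m$ changes it by at most $6\log m$ \cite{Fal83}.

We recall some facts from \cite{Gr84}. A point $(E,C)$ of order $\OO$ is a Heegner point exactly when, for each $p\mid N$, we have $C[p]=E[\mathfrak p]$ for an invertible ideal $\mathfrak p\subset\OO$ of norm $p$. In that case $\OO$ is maximal at $p$, and $p$ splits or ramifies. The point is defined over the ring class field $H_\OO$ of $K=\OO\otimes\Q$. The group $\Gal(H_\OO/K)\cong\Pic(\OO)$ acts freely on the Heegner points of order $\OO$, through the isogenies $E\to E/E[\mathfrak a]$.

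\subsection{Local proximity}
Let $v\mid p$ be finite. We use the coarse integral model of $X$ (see \cite[VI.6]{DR} and \cite{KM}). If $p\nmid N$ it is smooth. If $p\mid N$, its special fiber has two components, which cross at the supersingular points. The crossing at $\bar x$ has thickness $\kappa=|\Aut\bar x|/2\le12$, and by the mass formula
\begin{equation}\label{eq:mass}
s_p:=\sum\frac1\kappa=\frac{(p-1)\psi(N/p)}{12}\ge\frac{\psi}{36}.
\end{equation}

The points with a given reduction $\bar x$ form a \emph{tube} $U$. It is either a disc $\{|u|<1\}$ or an annulus $\{p^{-\kappa}<|u|<1\}$. On an annulus we define $\lambda\in(0,1)$ by $|u|=p^{-\kappa\lambda}$. The Green's function of $U$ is
\[
G_U(x,y)=\begin{cases}-\log|u(x)-u(y)| & \text{on a disc,}\\
-\log|u(x)-u(y)|-\kappa\lambda(x)\lambda(y)\log p & \text{on an annulus.}\end{cases}
\]
It is non-negative. On an annulus, if $\lambda(x)\le\lambda(y)$, then
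\begin{equation}\label{eq:annulus}
G_U(x,y)\ge\kappa\lambda(x)(1-\lambda(y))\log p,
\end{equation}
with equality when $\lambda(x)\ne\lambda(y)$. As a function of $x$ in the Berkovich space, $G_U$ is the unique function that is harmonic away from a logarithmic pole at $y$ and tends to $0$ at the ends of $U$. Hence, for a finite map $f\colon U\to U'$ between discs or annuli,
\begin{equation}\label{eq:lindelof}
G_{U'}(f(x),y')=G_U(x,f^*y').
\end{equation}
Here and below, functions of two points are extended bilinearly to divisors. We put $i_v(x,y)=G_U(x,y)$ if $x$ and $y$ lie in the same tube $U$, and $i_v(x,y)=0$ otherwise.

A non-cuspidal tube $U$ is the quotient, by $\Aut(\bar x)/\{\pm1\}$, of the generic fiber $\widetilde U$ of the deformation space of $\bar x$. By \eqref{eq:lindelof}, for any lifts of $x$ and $y$,
\begin{equation}\label{eq:lift}
i_v(x,y)\ge G_{\widetilde U}(\tilde x,\tilde y).
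\end{equation}
Let $T$ be a coordinate on the deformation disc of the elliptic curve $\bar E$ alone. There are three cases.
\begin{itemize}
\item If $p\nmid N$, or if $\bar E$ is ordinary and $C[p]$ is multiplicative, then $T$ is a coordinate on $\widetilde U$.
\item If $p\mid N$, $\bar E$ is ordinary and $C[p]$ is \'etale, then $\widetilde U$ is a disc. In Serre--Tate coordinates, $1+T=(1+u)^p$.
\item If $p\mid N$ and $\bar E$ is supersingular, then $\widetilde U$ is an annulus with $\kappa=1$. We may take for $u$ the derivative at the origin of $E\to E/C[p]$.
\end{itemize}
The different of the deformation space of $\bar x$ over that of $\bar E$ is supported in the special fiber. By the first two cases, its multiplicities along the two components are $0$ and $1$, so it divides $p$. Thus in all cases
\begin{equation}\label{eq:different}
|dT/du|_v\ge|N|_v .
\end{equation}

Now let $v$ be infinite. Let $d(\,,)$ be the hyperbolic distance and $p_s(d)$ the heat kernel of $\HH$. For $t\ge1$ we put
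\[ k_t(d)=2\pi\int_0^tp_s(d)\,ds,\qquad i_{t,v}(x,y)=\sum_{\gamma\in\Gamma}k_t(d(\tau_x,\gamma\tau_y)), \]
where $\tau_x,\tau_y\in\HH$ represent $x,y$. The function $k_t$ is positive and increases with $t$, and $k_t(d)+\log d$ has a limit as $d\to0$. For finite $v$ we set $i_{t,v}=i_v$.

\begin{defn}
For special points $x\ne y$ and $t\ge1$, let
\[ i_t(x,y)=\sum_vn_v\,i_{t,v}(x,y),\qquad i_t(x,x)=\sum_vn_v\lim_{z\to x}\bigl(i_{t,v}(x,z)+\log|\varpi(z)|_v\bigr), \]
where $\varpi\in L(X)$ is a local parameter at $x$. By the product formula the choice of $\varpi$ does not matter.
\end{defn}

\begin{lem}\label{lem:proj}
The pairing $i_t$ is symmetric, and invariant under $w$ and under $\Gal(\overline\Q/\Q)$. It satisfies $i_t(x,y)\ge0$ for $x\ne y$. If $M\mid N$ and $\pi\colon X_0(N)\to X_0(M)$ is the map $(E,C)\mapsto(E,C[M])$, then for all special points $x\in X_0(N)$ and $y'\in X_0(M)$,
\[ i_t(x,\pi^*y')=i^M_t(\pi(x),y'). \]
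\end{lem}

\begin{proof}
Only the last formula needs proof. If $\pi(x)\neq y'$ it holds at each place. For finite $v$ this is \eqref{eq:lindelof}, since $\pi$ extends to a finite map of the models. For infinite $v$ it follows by splitting $\Gamma_0(M)$ into cosets of $\Gamma_0(N)$. If $\pi(x)=y'$, apply the local formulas to $z$ and let $z\to x$. A local parameter at $y'$ pulls back to $\alpha\varpi^e+\cdots$ with $\alpha\in L^\times$, and $\alpha$ disappears by the product formula.
\end{proof}

\subsection{The height pairing}
Let $K_s$ be the heat kernel of $\Gamma\backslash\HH$, which has volume $V=\pi\psi/3$. We put
\[ r_t(x,y)=\sum_{v\mid\infty}n_v\cdot2\pi\int_t^\infty\Bigl(K_s(\tau_x,\tau_y)-\frac1V\Bigr)ds . \]
We abbreviate $\langle(x)-(\infty),(y)-(\infty)\rangle$ to $\langle x,y\rangle$ and set
\[ B_t(x,y)=\langle x,y\rangle+r_t(x,y). \]

\begin{prop}\label{prop:formula}
The forms $r_t$ and $B_t$ are positive semidefinite. For special points $x,y$, possibly equal, and $t\ge1$,
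\begin{equation}\label{eq:B}
B_t(x,y)=-i_t(x,y)+\frac{h(x)+h(y)+O(t+\log N)}{\psi}.
\end{equation}
If $N>1$ and $t_0=8+6\log N$, then
\begin{equation}\label{eq:NT}
\langle x,y\rangle=-i_{t_0}(x,y)+O\Bigl(\frac{h(x)+h(y)+\log N}{\psi}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The form $r_t$ is semidefinite by the spectral theorem, and so is $\langle\,,\rangle$. By the theorem of Faltings and Hriljac, the N\'eron--Tate pairing of two divisors of degree $0$ is minus the sum of their local intersection pairings, regularized as above at common points (see \cite{Gr86}). We identify these local pairings.

At an infinite place, the kernel
\[ 2\pi\int_0^\infty(K_s-1/V)\,ds \]
is square-integrable in each variable and has Laplacian $2\pi(\delta-1/V)$. Evaluated on a divisor of degree $0$ in one variable, it is harmonic and square-integrable near the cusps, so it extends across them. Hence it computes the local pairing. At a finite place prime to $N$, the local pairing is $i_v$. At $v\mid p\mid N$, orient all annuli from the first component to the second, and put $\lambda=0$ or $1$ on the discs of the first or second component. Then
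\[ i_v(x,y)+\lambda(x)\lambda(y)\frac{\log p}{s_p} \]
is harmonic in $x$ away from $y$ and the first vertex of the reduction graph, so it computes the local pairing.

Put $g=i_t+r_t-6t/\psi$ and $D_0=\psi^{-1}j^*(0)$. By the Manin--Drinfeld theorem, $D_0$ and $(\infty)$ have the same class in $\Pic(X)\otimes\Q$. Using \eqref{eq:mass} we get
\[ \langle x,y\rangle=-g(x-D_0,\,y-D_0)+O(\log N/\psi). \]
The pairing $g$ obeys the projection formula of Lemma \ref{lem:proj}, with the same proof. At level $1$ the archimedean kernel is
\[ -\log|j(\tau)-j(\tau')|+\phi(\tau)+\phi(\tau')+c_1 \]
for a constant $c_1$, because the difference is harmonic and square-integrable in each variable. Singular moduli are algebraic integers, so the product formula gives $g^1(\alpha,\beta)=h(\alpha)+h(\beta)+c_1$ for all special $\alpha,\beta$. Therefore
\[ g(x-D_0,\,y-D_0)=g(x,y)-\frac{h(x)+h(y)+c_1}{\psi}, \]
which proves \eqref{eq:B}.

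By Selberg's theorem \cite{Sel}, the spectrum of $\Gamma\backslash\HH$ on functions of mean zero lies in $[3/16,\infty)$. Also $K_1(\tau,\tau)$ is at most its value at level $1$, which is $O(\phi(\tau))$. Hence
\[ r_t(x,x)\ll e^{-3t/16}h(x). \]
For $t=t_0$ this is $O(h(x)/\psi)$, and \eqref{eq:NT} follows by the Cauchy--Schwarz inequality for $r_{t_0}$.
\end{proof}

\section{Bounds on the Galois orbits}

This section is needed only for points of large height and for the applications. We begin with the classical estimates.

\begin{prop}\label{prop:classical}
Let $x$ be a special point of order $\OO$ and discriminant $D$. As $|D|\to\infty$ we have
\begin{itemize}
\item[(a)] $h(x)\le|D|^{o(1)}$;
\item[(b)] $|\Pic(\OO)|=|D|^{1/2+o(1)}$;
\item[(c)] the fourth powers in $\Pic(\OO)$ form a subgroup of order $|D|^{1/2+o(1)}$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from the Chowla--Selberg formula and Siegel's theorem, see \cite[\S4]{HP}. Part (b) is Siegel's theorem. Part (c) follows from (b) and genus theory.
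\end{proof}

\begin{lem}\label{lem:mumford}
Let $Z$ be the sum of $m$ distinct special points of height at most $H$, none with $j\in\{0,1728\}$. Then
\[ \langle Z,Z\rangle\le B_1(Z,Z)\ll(H+\log N)\Bigl(m+\frac{m^2}{\psi}\Bigr). \]
\end{lem}

\begin{proof}
By \eqref{eq:B} and the positivity in Lemma \ref{lem:proj}, it suffices to prove
\[ -i_1(x,x)\ll h(x)+\log N. \]
Take $\varpi=j-j(x)$, and put $J_v=\frac23\log|j(x)|_v+\frac12\log|j(x)-1728|_v$.

The Kodaira--Spencer isomorphism is defined over $\Z$ and identifies $dj$ with $-E_4^2E_6/\Delta$. So $\log|dj/dT|_v=J_v$ at a finite place. By \eqref{eq:lift} and \eqref{eq:different}, the term of $i_1(x,x)$ at $v$ is then at least $J_v+2\log|N|_v$. At an infinite place, it is at least
\[ \log|j'(\tau)\operatorname{Im}\tau|-O(1)=J_v-\phi(\tau)/6-O(1). \]
Since $\sum n_vJ_v=0$, we get $-i_1(x,x)\le h(x)/6+2\log N+O(1)$.
\end{proof}

We use this to show that a special point of large height is close to its image under $w$.

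\begin{prop}\label{prop:prox}
Let $\eta>0$ and let $N$ be squarefree and large in terms of $\eta$. If $x\in X_0(N)$ is special with $h(x)\ge N^{1/2+4\eta}$, then $wx\ne x$, and for all $t\ge8$,
\[ i_t(x,wx)\ge h(x)N^{-1/2-3\eta}. \]
\end{prop}

\begin{proof}
Write $h=h(x)$. By Proposition \ref{prop:classical}, the discriminant of $x$ exceeds $N^{10}$ in absolute value, and $x$ has at least $\psi$ conjugates. Non-cuspidal fixed points of $w$ have $|D|\le4N$, so $wx\neq x$.

Let $R$ be the sum of the points $(E,\ker\sqrt{-N})$ with $\End(E)=\Z[\sqrt{-N}]$. They are fixed by $w$, and $R$ is defined over $\Q$. By Proposition \ref{prop:classical} we may assume that they have height at most $N^\eta$, and that $\varrho=\deg R$ satisfies
\[ N^{1/2-\eta}\le\varrho\le\psi\le N^{1+\eta}. \]
Let $x^*$ be the average of the conjugates of $x$. By Lemma \ref{lem:mumford} and the Cauchy--Schwarz inequality,
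\[ |B_1(x^*,R)|\ll(h/\psi)^{1/2}(\varrho N^\eta)^{1/2}\le N^{-\eta/2}\varrho h/\psi, \]
because $\varrho h/\psi\ge N^{2\eta}$. So \eqref{eq:B} and Galois invariance give
\begin{equation}\label{eq:xR}
i_1(x,R)=i_1(x^*,R)\ge\varrho h/(2\psi).
\end{equation}
We now compare $i_{t,v}(x,wx)$ with $i_{1,v}(x,R)$ at each place.

\emph{Infinite places.} Each $\zeta\in\HH$ above $R$ has trivial stabilizer in $\Gamma$, and is the fixed point of an involution $\gamma_\zeta\in\Gamma w$. These involutions are distinct, and $d(\tau,\gamma_\zeta\tau)=2d(\tau,\zeta)$. By \cite{DM},
\[ p_s(d)\asymp s^{-1}(1+d)(1+d+s)^{-1/2}\exp\bigl(-s/4-d/2-d^2/(4s)\bigr). \]
Hence $p_{8s}(2d)\gg p_s(d)$ for $s\le1$, and $k_t(2d)\gg k_1(d)$ for $t\ge8$. Summing over $\zeta$ gives $i_{t,v}(x,wx)\gg i_{1,v}(x,R)$.

\emph{Finite places prime to $N$.} We may assume that the disc $U$ containing $x$ meets $R$, so that $wU=U$. The function $u-u\circ w$ is bounded by $1$ on $U$ and vanishes on $R\cap U$. Therefore
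\[ |u(x)-u(wx)|\le\prod_{\rho\in R\cap U}|u(x)-u(\rho)|, \]
that is, $i_v(x,wx)\ge i_v(x,R)$.

\emph{Places above $p\mid N$.} Again assume that the tube $U$ containing $x$ meets $R$. Since $w$ exchanges the two components, $U$ is an annulus and $w$ exchanges its ends. So all fixed points lie on the circle $\lambda=1/2$. After rescaling $u$, the function $u/(u\circ w)-1$ on this circle reduces to $u^2-1$. It therefore has exactly two zeros $\rho_1,\rho_2$, which include $R\cap U$, and on the circle
\[ |u(x)/u(wx)-1|=|u(x)/u(\rho_1)-1|\cdot|u(x)/u(\rho_2)-1|. \]
For two points on the circle, $G_U(x,y)=\frac\kappa4\log p-\log|u(x)/u(y)-1|$. If $x$ is off the circle, then $G_U(x,\rho_k)\le\frac\kappa4\log p$ by the case of equality in \eqref{eq:annulus}. In both cases,
\[ i_v(x,wx)\ge i_v(x,R)-6\log p. \]

Summing over $v$ and using \eqref{eq:xR}, we find $i_t(x,wx)\ge c_2\varrho h/\psi-6\log N$ with $c_2>0$ absolute. The result follows, as $\varrho/\psi\ge N^{-1/2-2\eta}$.
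\end{proof}

\section{Linear relations}

From now on $i=i_{t_0}$ with $t_0=8+6\log N$. We keep this value of $t_0$ at other levels too. For a finite set $\Sigma$ of points and real numbers $(a_x)_{x\in\Sigma}$, we write
\[ S=\sum a_xx,\qquad \|a\|^2=\sum a_x^2. \]

\subsection{Proof of the main theorem for points of small height}
Put $M=N/q$ and let $\pi\colon X_0(N)\to X_0(M)$ be as in Lemma \ref{lem:proj}. Let $e_y\le3$ be its ramification index at a special point $y$. We first show that a Heegner point is $q$-adically close to the rest of its fiber.

\begin{lem}\label{lem:gain}
Let $x$ be a Heegner point, and let $F_x$ be the part of the divisor $\pi^*\pi(x)$ supported on points that are not Heegner points. Then
\[ i(x,F_x)\ge\tfrac14\log q. \]
\end{lem}

\begin{proof}
Write $x=(E,C)$. Then $\pi^*\pi(x)$ is the sum of the points $y_{C'}=(E,C[M]+C')$ over the $q+1$ subgroups $C'\subset E$ of order $q$. The point $y_{C'}$ is a Heegner point only if $C'=E[\mathfrak q]$ for a prime $\mathfrak q$ above $q$. All local terms are non-negative, so we keep only the places $v\mid q$, and we use \eqref{eq:lift}.

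Suppose that $q$ splits. The reduction is ordinary, and $C[q]$ is \'etale at a set of places of total weight $1/2$. At such a place the other subgroup of the form $E[\mathfrak q]$ is the multiplicative one, so $F_x$ consists of the other $q-1$ \'etale subgroups. On $\widetilde U$, the values of $1+u$ at these points are $\zeta(1+u(\tilde x))$ with $\zeta^q=1$ and $\zeta\ne1$. Their contribution is
\[ -\sum_\zeta\log|1-\zeta|_v=\log q. \]
Hence $i(x,F_x)\ge\frac12\log q$.

Suppose that $q$ ramifies. The reduction is supersingular, and all $q+1$ points lift to the annulus $\widetilde U$. The position $\lambda(y_{C'})$ is the sum of the valuations of the nonzero points of $C'$ in the formal group, where $q$ has valuation $1$. The valuations of all nonzero points of $E[q]$ add up to $1$, so $\sum_{C'}\lambda(y_{C'})=1$. A local generator of $\mathfrak q$ acts on $\Lie E$ with valuation $1/2$, so $\lambda(x)=1/2$. The positions of the points of $F_x$ therefore add up to $1/2$. By \eqref{eq:annulus}, they contribute at least $\frac14\log q$ at every $v\mid q$.
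\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\Sigma=\{x_1,\dots,x_n\}$. For $\xi\in\pi(\Sigma)$ put $\Sigma_\xi=\Sigma\cap\pi^{-1}(\xi)$, and define
\[ b_\xi=\Bigl(\sum_{x\in\Sigma_\xi}\frac{a_x^2}{e_x}\Bigr)^{1/2},\qquad S'=\sum_\xi b_\xi\,\xi. \]
Let $\xi\ne\xi'$. In the following sums $x$ runs over $\Sigma_\xi$ and $y$ over $\Sigma_{\xi'}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:proj} give
\begin{align*}
\sum a_xa_y\,i(x,y)&\le\Bigl(\sum\frac{a_x^2}{e_x}e_y\,i(x,y)\Bigr)^{1/2}\Bigl(\sum\frac{a_y^2}{e_y}e_x\,i(x,y)\Bigr)^{1/2}\\
&\le b_\xi b_{\xi'}\,i^M(\xi,\xi').
\end{align*}
Within one fiber we apply $2a_xa_y\le a_x^2e_y/e_x+a_y^2e_x/e_y$ to the terms with $x\ne y$, and leave the diagonal terms unchanged. Since $F_x$ is disjoint from $\Sigma$, we get
\begin{align*}
\sum_{x,y\in\Sigma_\xi}a_xa_y\,i(x,y)&\le\sum_{x\in\Sigma_\xi}\frac{a_x^2}{e_x}\sum_{y\in\Sigma_\xi}e_y\,i(x,y)\\
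&\le\sum_{x\in\Sigma_\xi}\frac{a_x^2}{e_x}\bigl(i^M(\xi,\xi)-i(x,F_x)\bigr).
\end{align*}
Adding these inequalities and using Lemma \ref{lem:gain},
\begin{equation}\label{eq:compare}
i(S,S)\le i^M(S',S')-\frac{\log q}{12}\|a\|^2.
\end{equation}

Now $B^M_{t_0}(S',S')\ge0$ and $(\sum b_\xi)^2\le n\|a\|^2$. By \eqref{eq:B} at level $M$,
\[ i^M(S',S')\le O\bigl(n(H+\log N)/M\bigr)\|a\|^2. \]
Combining this with \eqref{eq:compare} and \eqref{eq:NT}, we obtain
\[ \langle S,S\rangle\ge\Bigl(\frac{\log q}{12}-O\Bigl(\frac{n(H+\log N)}{M}\Bigr)\Bigr)\|a\|^2. \]
The theorem follows for $c$ small enough.
\end{proof}

\subsection{From small height to arbitrary height}
The saving in Lemma \ref{lem:gain} does not grow with the height, while the error terms do. Proposition \ref{prop:prox} gives a saving proportional to the height.

\begin{prop}\label{prop:large}
Let $\eta>0$ and let $N$ be squarefree and large in terms of $\eta$. Let $\Sigma$ be a set of $n\le N^{1/2-5\eta}$ Heegner points with the same order $\OO$, of height $h\ge N^{1/2+5\eta}$. Then for all real $(a_x)_{x\in\Sigma}$,
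\[ \langle S,S\rangle\ge\tfrac12hN^{-1/2-4\eta}\|a\|^2. \]
\end{prop}

\begin{proof}
Let $\ell\ll\log N$ be the least prime not dividing $N$. On $J_0(N)(H_\OO)\otimes\R$ consider the operator
\[ W=w\Bigl(T_\ell-\sum_{\mathfrak l}\sigma_{\mathfrak l}\Bigr), \]
where $\mathfrak l$ runs over the invertible ideals of $\OO$ of norm $\ell$ and $\sigma_{\mathfrak l}$ is the Artin symbol. There are at most two such ideals. The Hecke operator $T_\ell$ is self-adjoint with eigenvalues at most $2\sqrt\ell$ in absolute value, while $w$ and $\sigma_{\mathfrak l}$ are isometries. So $W$ has norm at most $\ell+3$.

For $x=(E,C)\in\Sigma$, the class $Wx$ is represented by the effective divisor
\[ \sum_{C'}w\bigl(E/C',(C+C')/C'\bigr), \]
where $C'$ runs over the subgroups of order $\ell$ not of the form $E[\mathfrak l]$. There is at least one such subgroup. The points of this divisor are Heegner points whose order is not $\OO$, so none of them lies in $\Sigma$. Their height is at most $2h$.

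Fix one such $C'$ and let $\tilde x=(E,C+C')\in X_0(N\ell)$. The points $\tilde x$ and $w_{N\ell}\tilde x$ map to $x$ and to a point of $Wx$ respectively. By Lemma \ref{lem:proj}, and Proposition \ref{prop:prox} at level $N\ell$,
\begin{equation}\label{eq:xWx}
i(x,Wx)\ge i^{N\ell}(\tilde x,w_{N\ell}\tilde x)\ge h(N\ell)^{-1/2-3\eta}\ge(\ell+3)hN^{-1/2-4\eta}.
\end{equation}

Put $P=\sum|a_x|x$. The bound on the norm of $W$ gives
\[ \langle P,P\rangle\ge-\frac{\langle P,WP\rangle}{\ell+3}. \]
Distinct points have non-negative proximity. So $i(S,S)\le i(P,P)$, and $i(P,WP)\ge\sum a_x^2\,i(x,Wx)$. Writing $\mathcal E=nh\|a\|^2/\psi$, we deduce from \eqref{eq:NT} and \eqref{eq:xWx} that
\[ \langle S,S\rangle\ge\langle P,P\rangle-O(\mathcal E)\ge\frac{i(P,WP)}{\ell+3}-O(\mathcal E)\ge hN^{-1/2-4\eta}\|a\|^2-O(\mathcal E). \]
Finally, $\mathcal E\le hN^{-1/2-5\eta}\|a\|^2$.
\end{proof}

It remains to separate points of different heights, which we do by Galois theory.

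\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=\epsilon/10$. Suppose that $\sum a_xx=0$ in $J_0(N)(\overline\Q)\otimes\R$, where $x$ runs over a nonempty subset of $\{x_1,\dots,x_n\}$ and all $a_x\ne0$. If all these points have height at most $H=N^{1/2+5\eta}$, then
\[ n(H+\log N)\le2N^{1-5\eta}/q, \]
which contradicts Theorem \ref{thm:small}. So one of them has height $h>N^{1/2+5\eta}$. Let $K$ and $\OO$ be its field and order. Let $\Sigma$ be the set of points in the relation with field $K$. By hypothesis they all have order $\OO$. Put $S=\sum_{x\in\Sigma}a_xx$ and $A=\Gal(H_\OO/K)$.

Let $\mathcal R$ be the set of representations $\Ind_K^\Q\chi$, where $\chi$ is a character of $A$ with $\chi^4\ne1$. They are irreducible. We claim that none of them occurs in the Galois module spanned by a Heegner point with field $K'\ne K$. That module is a quotient of a sum of representations induced from characters of $K'$. So its two-dimensional constituents are unchanged by twisting with the quadratic character $\chi_{K'}$. If $\Ind_K^\Q\chi$ has this property, then $\chi\cdot\chi_{K'}|_K=\chi^{-1}$ and hence $\chi^4=1$. This proves the claim.

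Apply the projector onto the $\mathcal R$-isotypic part to the relation. It kills the points outside $\Sigma$. On $J_0(N)(H_\OO)\otimes\C$ it equals $1-e$, where $e$ is the average over the fourth powers in $A$. Thus $S=eS$.

By Proposition \ref{prop:classical}(a) and (c), $A$ contains at least $\psi$ fourth powers. As $A$ acts freely, Lemma \ref{lem:mumford} gives $\langle ex,ex\rangle\ll h/\psi$ for each $x\in\Sigma$. Hence, with $\|a\|^2=\sum_{x\in\Sigma}a_x^2>0$,
\[ \langle S,S\rangle=\langle eS,eS\rangle\ll\frac{nh}{\psi}\|a\|^2\le hN^{-1/2-10\eta}\|a\|^2. \]
For large $N$ this contradicts Proposition \ref{prop:large}.
\end{proof}

\section{Applications of the main theorems}

We first derive the statements about entire Galois orbits.

\begin{proof}[Proof of Corollary \ref{cor:orbits}]
Since $N$ is composite, $N/q\ge N^{1/2}$. There are at most $2^{\omega(N)}|\Pic(\OO)|$ Heegner points of order $\OO$, where $\omega(N)$ is the number of prime factors of $N$. By Proposition \ref{prop:classical}, the sets in (a) and (b) have at most $(N/q)^{1-\epsilon/2}N^{o(1)}$ elements, all of height $N^{o(1)}$. So Theorem \ref{thm:small} applies.

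For (c), let $x$ be a Heegner point of discriminant $D$. By (b), the element
\[ x_\chi=\sum_\sigma\chi^{-1}(\sigma)\bigl((x^\sigma)-(\infty)\bigr) \]
of $J_0(N)(H_\OO)\otimes\C$ is nonzero. The degeneracy maps define an isogeny from $J_0(N)$ to a product of newform quotients of levels dividing $N$. They are defined over $\Q$, and they send $x$ to Heegner points of discriminant $D$. So for some newform $f$, the $(f,\chi)$-component of such a point at the level of $f$ is nonzero. By the Gross--Zagier formula \cite[Theorem I.6.3]{GZ}, its height is a nonzero multiple of $L'(f,\chi,1)$.
\end{proof}

We end with the relation that limits all results of this kind. It is the one behind Kronecker's class number relation.

\begin{prop}\label{prop:sharp}
For every squarefree $N>1$ there is a dependent set of at most $2\psi(N)$ Heegner points on $X_0(N)$, all with $|D|\le4N$ and hence of height $N^{o(1)}$.
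\end{prop}

\begin{proof}
The function $j(\tau)-j(N\tau)$ on $X_0(N)$ is nonconstant, has degree at most $2\psi(N)$, and has all its poles at cusps. Its non-cuspidal zeros are the points with $E\cong E/C$. Such a curve $E$ has an endomorphism of degree $N$ with cyclic kernel, so the point is a Heegner point with $|D|\le4N$. There is at least one such zero, given by $\ker\sqrt{-N}$. Differences of cusps are torsion, so the divisor of the function gives a nontrivial relation.
\end{proof}

\end{document}
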